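\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal approximants without determinants]{Boundary behavior of optimal approximants without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial with simple zeros, none of them in the unit disc $\D$, and let $p_n$ be the optimal polynomial approximants to $1/f$ in the Hardy or the Bergman space. B\'en\'eteau, Manolaki and Seco proved that $1-p_nf$ is bounded in the Wiener algebra and tends to $0$ locally uniformly on $\overline{\D}$ away from the zeros of $f$. We give a short, self-contained proof of these results and of the projection theorem behind them. Two explicit polynomials and the Cauchy--Schwarz inequality replace the asymptotic analysis of Gram determinants. The same argument covers every weighted Hardy space $H^2_\omega$ with $\sum 1/\omega_k=\infty$. We also obtain rates of convergence and, for doubling weights, allow multiple zeros.
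\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

By a \emph{weight} we mean a sequence $\omega=\{\omega_k\}_{k\in\N}$ of positive numbers with $\omega_0=1$ and $\omega_k/\omega_{k+1}\to1$. The weighted Hardy space $H^2_\omega$ is the Hilbert space of analytic functions $h(z)=\sum_{k\ge0}\hat h(k)z^k$ on the unit disc $\D$ determined by the inner product
\[
\langle g,h\rangle_\omega=\sum_{k=0}^\infty \hat g(k)\,\overline{\hat h(k)}\,\omega_k .
\]
The Hardy space $H^2$ has $\omega_k=1$, the Bergman space $A^2$ has $\omega_k=1/(k+1)$, and the Dirichlet space has $\omega_k=k+1$. The subspace $\Pol_m$ of polynomials of degree at most $m$ has the reproducing kernel
\[
k_m(z,w)=\sum_{k=0}^m\frac{\overline w^k z^k}{\omega_k},
\]
so that $h(w)=\langle h,k_m(\cdot,w)\rangle_\omega$ for all $h\in\Pol_m$ and all $w\in\C$.

For nonzero $f\in H^2_\omega$, the $n$-th \emph{optimal polynomial approximant} to $1/f$ is the element $p_n$ of $\Pol_n$ for which $\|1-p_nf\|_\omega$ is least. These polynomials were used in \cite{BCLSS,FMS} to measure cyclicity: the polynomial multiples of $f$ are dense exactly when $\|1-p_nf\|_\omega\to0$. B\'en\'eteau, Manolaki and Seco \cite{BMS} determined how $1-p_nf$ behaves on the unit circle $\T$ when $f$ is a polynomial with simple zeros. The purpose of this article is to prove their results more simply.

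Throughout, $f$ is a polynomial of degree $d\ge1$, $n\in\N=\{0,1,\dots\}$, and we write:
\begin{itemize}
\item[(N1)] $Z=Z(f)$ for the zero set of $f$, and $N=n+d$.
\item[(N2)] $P_n$ for the orthogonal projection onto $\Pol_n\cdot f$, and $r_n=1-P_n(1)=1-p_nf$.
\item[(N3)] $S_m=\sum_{k=0}^m1/\omega_k$.
\item[(N4)] $\|h\|_{A(\T)}=\sum_k|\hat h(k)|$ for the Wiener norm.
\item[(N5)] $C$ for a constant that may change at each occurrence and, unless otherwise stated, depends only on $f$ and $\omega$.
\end{itemize}

The first statement is the projection theorem \cite[Theorem 1.1]{BMS}, with a slightly larger class of polynomials $g$.

\begin{thm}\label{main}
Suppose that $f$ has simple zeros $z_1,\dots,z_d$, and let $g\in\Pol_N$. Put $g_Z=(g(z_1),\dots,g(z_d))$,
\[
E=\big(k_N(z_l,z_m)\big)_{l,m=1}^d,\qquad L(z)=\big(k_N(z,z_1),\dots,k_N(z,z_d)\big).
\]
Then $E$ is invertible, and
\begin{equation}\label{formulas}
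(g-P_n(g))(z)=L(z)\,E^{-1}g_Z^t,\qquad
\dist^2(g,\Pol_n\cdot f)=\overline{g_Z}\,E^{-1}g_Z^t .
\end{equation}
If in addition $Z\cap\D=\emptyset$, then
\begin{equation}\label{decay}
\dist^2(g,\Pol_n\cdot f)\le \frac{C}{S_n}\,\max_{Z}|g|^2 .
\end{equation}
\end{thm}

\begin{rem}
In \cite{BMS}, where $f$ is fixed, the constant in the distance estimate is written $C(g,d,\omega)$. For doubling weights, including the three classical ones, we show in Theorem \ref{multiple} that it can indeed be chosen independently of the zeros. For general weights it cannot; see item (C) of Section \ref{Final}.
\end{rem}

The next two statements describe the boundary behavior. For $H^2$ and $A^2$ they give \cite[Theorems 1.7 and 1.8]{BMS}.

\begin{thm}\label{Wiener}
Let $\omega$ be any weight, and suppose that $f$ has simple zeros, none in $\D$. Then $\|1-p_nf\|_{A(\T)}\le C$ for all $n$.
\end{thm}

\begin{thm}\label{pointwise}
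Let $\omega$ be any weight with $\sum_k1/\omega_k=\infty$, and suppose that $f$ has simple zeros, none in $\D$. Then $f\cdot(1-p_nf)\to0$ uniformly on $\overline\D$. In particular, $1-p_nf\to0$ uniformly on compact subsets of $\overline\D\setminus Z$.
\end{thm}

In \cite{BMS}, the estimate \eqref{decay} is deduced from a theorem of Fricain, Mashreghi and Seco \cite{FMS}, which rests in turn on the argument of \cite[Proposition 3.2]{BCLSS}. The boundary theorems are then obtained from \eqref{formulas} by Cramer's rule. This requires expanding determinants over permutations, treating the zeros on and off $\T$ separately, proving that a limiting determinant is positive, and computing kernel asymptotics for each of the two spaces. Building on that work, Acuaviva and Seco \cite[Theorems 1.4 and 1.5]{AS} extended both boundary theorems to a class of weights that includes the Dirichlet weight.

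Our proofs of Theorems \ref{Wiener} and \ref{pointwise} do not use the matrix $E$, and they treat all zeros and all weights alike. One explicit interpolating polynomial proves \eqref{decay}, and the Cauchy--Schwarz inequality turns \eqref{decay} into the Wiener bound. Convergence at a point $\zeta\in\T$ comes from pairing $r_n$ with a second explicit polynomial,
\[
f(\zeta)\,k_N(\cdot,\zeta)-f\,k_n(\cdot,\zeta),
\]
whose two terms almost cancel. No result from the papers cited is assumed.

Several ingredients come from earlier work. The linear algebra giving \eqref{formulas} is standard and is essentially that of \cite{BMS}. The polynomials $k_n(z,1)/S_n$ are the optimal residuals for $1-z$ found in \cite{FMS}, where the Cauchy--Schwarz step in \eqref{CS} below is used to bound the optimal norm from below. In $H^2$, our identity \eqref{pairing} amounts to the vanishing of the middle coefficients of $p_nff^*$, with $f^*$ the reversed polynomial, which appears in work of Orive, S\'anchez-Lara and Seco \cite[Theorem 4.2]{OSS}. Finally, the idea that a truncated kernel is an approximate eigenvector of multiplication by $z$ is familiar from orthogonal polynomials; see, e.g., \cite{BLS}.

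Section \ref{Proj} contains the proof of Theorem \ref{main}. In Section \ref{Boundary} we prove Theorems \ref{Wiener} and \ref{pointwise}, the latter using two short lemmas that are verified in Section \ref{Lemmas}. The rest of the article is not needed for these three theorems. Section \ref{Rates} recovers and extends the rates of \cite[Theorem 6.1]{BMS}, Section \ref{Mult} deals with multiple zeros, and Section \ref{Final} discusses sharpness.

\section{Projections and the distance estimate}\label{Proj}

The ratios $\omega_{k+1}/\omega_k$ are bounded above and away from $0$. Hence $\omega_{k+j}$ is comparable to $\omega_k$ for $0\le j\le d$, uniformly in $k$, and so
\begin{equation}\label{basic}
S_N\le CS_n,\qquad \|uh\|_\omega\le C\|u\|_{A(\T)}\|h\|_\omega\quad(u\in\Pol_d,\ h\in H^2_\omega),
\end{equation}
with $C$ depending only on $d$ and $\omega$.

\begin{proof}[Proof of Theorem \ref{main}]
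The space $\Pol_n\cdot f$ consists of the elements of $\Pol_N$ that vanish on $Z$. Its orthogonal complement in $\Pol_N$ is therefore spanned by the kernels $k_N(\cdot,z_i)$, and
\begin{equation}\label{span}
g-P_n(g)=\sum_{i=1}^dA_i\,k_N(\cdot,z_i)
\end{equation}
for some $A=(A_1,\dots,A_d)$. Evaluating on $Z$ gives $EA^t=g_Z^t$. As $g$ varies, $g_Z$ runs through $\C^d$, so $E$ is onto, hence invertible. This proves the first formula in \eqref{formulas}. The second follows from
\[
\|g-P_n(g)\|_\omega^2=\langle g-P_n(g),g\rangle_\omega=\sum_{i=1}^dA_i\,\overline{g(z_i)} .
\]

Now assume that $Z\cap\D=\emptyset$. For $|a|\ge1$, let
\[
q_{n,a}(z)=\frac1{S_n}\sum_{k=0}^n\frac{(z/a)^k}{\omega_k}.
\]
Directly from the definition,
\begin{equation}\label{q}
q_{n,a}(a)=1,\qquad \|q_{n,a}\|_{A(\T)}\le1,\qquad \|q_{n,a}\|_\omega^2\le 1/S_n .
\end{equation}
Let $\ell_i\in\Pol_{d-1}$ be the Lagrange polynomial equal to $1$ at $z_i$ and to $0$ at the other zeros. Then
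\[
h=\sum_{i=1}^dg(z_i)\,\ell_i\,q_{n,z_i}
\]
belongs to $\Pol_N$ and agrees with $g$ on $Z$, so $g-h\in\Pol_n\cdot f$. By \eqref{basic} and \eqref{q},
\[
\dist(g,\Pol_n\cdot f)\le\|h\|_\omega\le CS_n^{-1/2}\max_Z|g| . \qedhere
\]
\end{proof}

\section{Wiener norm and convergence on the boundary}\label{Boundary}

In this section, the hypotheses on the zeros of $f$ are used only through the case $g=1$ of \eqref{decay}, namely
\begin{equation}\label{small}
\|r_n\|_\omega^2\le C/S_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Wiener}]
Since $r_n\in\Pol_N$, the Cauchy--Schwarz inequality, \eqref{small} and \eqref{basic} give
\begin{equation}\label{CS}
\|r_n\|_{A(\T)}^2\le\Big(\sum_{k=0}^N\frac1{\omega_k}\Big)\Big(\sum_{k=0}^N|\hat r_n(k)|^2\omega_k\Big)=S_N\|r_n\|_\omega^2\le C,
\end{equation}
as claimed.
\end{proof}

For Theorem \ref{pointwise} we use the cancellation that occurs when a truncated kernel is multiplied by $1-z$. Set
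\begin{equation}\label{delta}
\delta_n(z)=(1-z)\,k_n(z,1)=1+\sum_{k=1}^n\Big(\frac1{\omega_k}-\frac1{\omega_{k-1}}\Big)z^k-\frac{z^{n+1}}{\omega_n}.
\end{equation}

\begin{lem}\label{cancel}
Let $f$ be any polynomial of degree $d$, and for $\zeta\in\T$ put
\[
e_{n,\zeta}=f(\zeta)\,k_N(\cdot,\zeta)-f\,k_n(\cdot,\zeta).
\]
Then $\|e_{n,\zeta}\|_\omega\le C\|\delta_n\|_\omega$ and $\|e_{n,\zeta}\|_{A(\T)}\le C\|\delta_n\|_{A(\T)}$ for all $n$ and $\zeta$.
\end{lem}

\begin{lem}\label{average}
If $S_n\to\infty$, then $\|\delta_n\|_\omega^2/S_n\to0$.
\end{lem}

For the two spaces considered in \cite[Theorem 1.8]{BMS}, the second lemma can be read off from \eqref{delta}. In $H^2$ we have $\|\delta_n\|_\omega^2=2$ and $S_n=n+1$. In $A^2$ we have $\|\delta_n\|_\omega^2\le2(n+1)$ and $S_n=(n+1)(n+2)/2$.

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $\zeta\in\T$. The polynomial $r_n$ belongs to $\Pol_N$ and is orthogonal to $f\,k_n(\cdot,\zeta)\in\Pol_n\cdot f$. Therefore
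\begin{equation}\label{pairing}
\overline{f(\zeta)}\,r_n(\zeta)=\langle r_n,e_{n,\zeta}\rangle_\omega .
\end{equation}
By the maximum principle, the Cauchy--Schwarz inequality, Lemma \ref{cancel} and \eqref{small},
\[
\max_{\overline\D}|fr_n|^2=\max_{\T}|fr_n|^2\le C\|r_n\|_\omega^2\,\|\delta_n\|_\omega^2\le C\,\frac{\|\delta_n\|_\omega^2}{S_n}.
\]
This tends to $0$ by Lemma \ref{average}. The last assertion follows because $|f|$ has a positive minimum on each compact subset of $\overline\D\setminus Z$.
\end{proof}

\section{Proofs of the two lemmas}\label{Lemmas}

\begin{proof}[Proof of Lemma \ref{cancel}]
Write
\[
e_{n,\zeta}=(f(\zeta)-f)\,k_n(\cdot,\zeta)+f(\zeta)\big(k_N(\cdot,\zeta)-k_n(\cdot,\zeta)\big).
\]
Since $k_n(z,\zeta)=k_n(\overline\zeta z,1)$, this says that
\[
e_{n,\zeta}(z)=u(z)\,\delta_n(\overline\zeta z)+v(z)\,\frac{z^{n+1}}{\omega_n},
\]
where
\[
u(z)=\frac{f(\zeta)-f(z)}{1-\overline\zeta z},\qquad
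v(z)=f(\zeta)\sum_{j=1}^d\frac{\omega_n}{\omega_{n+j}}\,\overline\zeta^{\,n+j}z^{j-1}.
\]
Both $u$ and $v$ are polynomials of degree less than $d$, with $\|u\|_{A(\T)}\le d\|f\|_{A(\T)}$ and $\|v\|_{A(\T)}\le C$. In either of the two norms, $\delta_n(\overline\zeta z)$ has the same norm as $\delta_n$, and by \eqref{delta} the norm of $z^{n+1}/\omega_n$ is at most that of $\delta_n$. The first estimate now follows from \eqref{basic}, and the second from the submultiplicativity of the Wiener norm.
\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
By \eqref{delta},
\[
\frac{\|\delta_n\|_\omega^2}{S_n}=\frac1{S_n}+\frac1{S_n}\sum_{k=1}^n\frac1{\omega_k}\Big(1-\frac{\omega_k}{\omega_{k-1}}\Big)^2+\frac{\omega_{n+1}}{\omega_n}\cdot\frac1{\omega_nS_n}.
\]
Given $\varepsilon>0$, all but finitely many of the squares are less than $\varepsilon$, so the first two terms add up to at most $\varepsilon+O(1/S_n)$. Hence they tend to $0$. For each fixed $m$ and $n\ge m$, we have
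\[
\omega_nS_n\ge\sum_{j=0}^m\frac{\omega_n}{\omega_{n-j}}\longrightarrow m+1\qquad(n\to\infty).
\]
Thus $\omega_nS_n\to\infty$, and the third term tends to $0$ as well.
\end{proof}

Theorems \ref{main}, \ref{Wiener} and \ref{pointwise} are now completely proved.

\section{Rates of convergence for general weights}\label{Rates}

A better rate comes from estimating \eqref{pairing} coefficient by coefficient. The last assertion below is proved in \cite[Theorem 6.1]{BMS} under the further assumptions that $Z\subset\T$, that $\omega$ is doubling, and that $S_n\to\infty$.

\begin{thm}\label{rate}
Let $\omega$ be any weight, and suppose that $f$ has simple zeros, none in $\D$. Then
\begin{equation}\label{coeff}
|\hat r_n(k)|\le\frac{C}{\omega_kS_n}\quad(0\le k\le N),\qquad
\max_{\overline\D}|fr_n|\le C\,\frac{\|\delta_n\|_{A(\T)}}{S_n}.
\end{equation}
If $\omega$ is monotone and $K\subset\overline\D\setminus Z$ is compact, then
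\begin{equation}\label{monotone}
\sup_K|1-p_nf|\le\frac{C(f,\omega,K)}{\min\{1,\omega_n\}\,S_n}.
\end{equation}
\end{thm}

\begin{proof}
The first bound in \eqref{coeff} gives $|\langle r_n,h\rangle_\omega|\le C\|h\|_{A(\T)}/S_n$ for $h\in\Pol_N$, so it implies the second by \eqref{pairing} and Lemma \ref{cancel}. The second implies \eqref{monotone}, since for monotone weights the moduli of the middle coefficients in \eqref{delta} telescope:
\[
\|\delta_n\|_{A(\T)}=1+\Big|\frac1{\omega_n}-1\Big|+\frac1{\omega_n}=\frac2{\min\{1,\omega_n\}}.
\]

To prove the first bound, use \eqref{span} with $g=1$. It gives $\omega_k\hat r_n(k)=\sum_iA_i\overline{z_i}^{\,k}$, so it suffices to show that $|A_i||z_i|^n\le C/S_n$ for each $i$. By \eqref{basic}, \eqref{q} and \eqref{small},
\begin{equation}\label{Ai}
|A_i|=|\langle r_n,\ell_i\,q_{n,z_i}\rangle_\omega|\le C/S_n .
\end{equation}
This settles the zeros on $\T$, and with them the case treated in \cite{BMS}.

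Suppose then that $J=\{i:|z_i|>1\}$ is nonempty, and put
\[
t=\sum_{i\in J}A_i\,k_N(\cdot,z_i),\qquad \mu=\max_{i\in J}|A_i||z_i|^n .
\]
For $i\in J$ we have $A_i\overline{z_i}^{\,n}=\langle t,z^n\ell_i\rangle_\omega$, so $\mu^2\le C\omega_n\|t\|_\omega^2$. Moreover, $r_n(z_i)=1$, and \eqref{Ai} gives
\[
|t(z_i)|=\Big|1-\sum_{j\notin J}A_j\,k_N(z_i,z_j)\Big|
\le\frac C{S_n}\sum_{k=0}^N\frac{|z_i|^k}{\omega_k}
\le\frac{C|z_i|^n}{\omega_nS_n}.
\]
In the first inequality, the term $1$ is absorbed because the sum over $k$ is at least $S_n$. The second holds because the ratio of consecutive terms of that sum tends to $|z_i|>1$, so the sum is at most a constant times its last term. Consequently,
\[
\mu^2\le C\omega_n\|t\|_\omega^2=C\omega_n\sum_{i\in J}A_i\,\overline{t(z_i)}\le\frac{C\mu}{S_n},
\]
and hence $\mu\le C/S_n$.
\end{proof}

\section{Multiple zeros}\label{Mult}

As in \cite{BMS}, call $\omega$ \emph{doubling} if there is a constant $c\ge1$ such that
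\begin{equation}\label{doubling}
c^{-1}\omega_k\le\omega_{k+j}\le c\,\omega_k\qquad(0\le j\le k+1).
\end{equation}
All the weights $(k+1)^\alpha$, with $\alpha$ real, are doubling. For doubling weights, a product can take the place of Lagrange interpolation in Section \ref{Proj}. This way of handling multiplicities was suggested in \cite{FMS} and used by Seco and T\'ellez \cite{ST} to estimate optimal norms. The inequality \eqref{product} below appears in \cite{ST}, with a proof attributed to R.~Cheng.

\begin{thm}\label{multiple}
Let $\omega$ be doubling, and let $f$ be any polynomial of degree $d$ without zeros in $\D$. Then
\[
\dist^2(g,\Pol_n\cdot f)\le\frac{C(d,\omega)}{S_n}\,\|g\|_{A(\T)}^2\qquad(g\in\Pol_d),
\]
and $\|1-p_nf\|_{A(\T)}\le C(d,\omega)$. If $\sum_k1/\omega_k=\infty$, then $f\cdot(1-p_nf)\to0$ uniformly on $\overline\D$.
\end{thm}

\begin{proof}
Here $C$ depends only on $d$ and $\omega$. By \eqref{doubling}, $\omega_{j+k}\le c\,\omega_{\max\{j,k\}}$, so $\sqrt{\omega_{j+k}}\le\sqrt c\,(\sqrt{\omega_j}+\sqrt{\omega_k})$. Young's inequality for the convolution of an $\ell^1$ sequence with an $\ell^2$ sequence then gives, for polynomials $u$ and $v$,
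\begin{equation}\label{product}
\|uv\|_\omega\le\sqrt c\,\big(\|u\|_{A(\T)}\|v\|_\omega+\|u\|_\omega\|v\|_{A(\T)}\big).
\end{equation}
List the zeros $z_1,\dots,z_d$ with multiplicity, let $m=\lfloor n/d\rfloor$, and put
\[
Q=\prod_{i=1}^d(1-q_{m,z_i}).
\]
Then $f$ divides $Q$ and $Q\in\Pol_n$, so $gQ\in\Pol_n\cdot f$. The polynomial $1-Q$ is a signed sum of $2^d-1$ nonempty products of the $q_{m,z_i}$. By \eqref{q}, \eqref{product} and induction on the number of factors, each product has norm at most $CS_m^{-1/2}$. Hence
\[
\dist(g,\Pol_n\cdot f)\le\|g(1-Q)\|_\omega\le C\|g\|_{A(\T)}S_m^{-1/2}.
\]
Grouping the indices $2k$ and $2k+1$ and using \eqref{doubling}, we get $S_{2j+1}\le2cS_j$ for every $j$. Since $n+1\le2^d(m+1)$, it follows that $S_n\le(2c)^dS_m$. This proves the distance estimate, and in particular \eqref{small}. The proofs in Section \ref{Boundary} now apply without change.
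\end{proof}

\section{Concluding remarks}\label{Final}

We end by showing that several features of the results cannot be improved.

\begin{itemize}
\item[(A)] Suppose that $f$ has a zero $\zeta\in\T$. Then $r_n(\zeta)=1$, so the first inequality in \eqref{CS} gives
\[
r_n(0)=\langle r_n,1\rangle_\omega=\|r_n\|_\omega^2\ge1/S_N .
\]
Thus the condition $\sum_k1/\omega_k=\infty$ in Theorem \ref{pointwise} is necessary for such $f$, even for convergence at the origin.

\item[(B)] The remark following \cite[Theorem 6.1]{BMS} asks whether the rate \eqref{monotone} is sharp for decreasing weights. Take $f(z)=z-1$, so that $r_n=k_{n+1}(\cdot,1)/S_{n+1}$ by \eqref{formulas}. For every $\zeta\in\T$,
\[
|S_{n+2}\,r_{n+1}(\zeta)-S_{n+1}\,r_n(\zeta)|=1/\omega_{n+2}.
\]
Hence $r_n(\zeta)$ is not $o(1/(\omega_nS_n))$. For this $f$, the rate therefore cannot be improved on any compact set that meets $\T$.

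\item[(C)] The doubling condition cannot simply be dropped from Theorem \ref{multiple}. Let $\omega_k=e^{-\sqrt k}$ and $f(z)=(z-1)^2$. Since $r_n(1)=1$ and $r_n'(1)=0$,
\[
1=\Big|\sum_{k=0}^N\Big(1-\frac kN\Big)\hat r_n(k)\Big|^2\le\|r_n\|_\omega^2\sum_{k=0}^N\Big(1-\frac kN\Big)^2e^{\sqrt k}.
\]
For $0<\varepsilon<1$, the last sum is at most $\varepsilon^2S_N+(N+1)e^{\sqrt{(1-\varepsilon)N}}$. As $S_N\ge e^{\sqrt N}$, the sum is $o(S_N)$, and so $S_n\|r_n\|_\omega^2\to\infty$.

For fixed $n$, the quantity $\dist(1,\Pol_n\cdot f)$ depends continuously on the nonzero polynomial $f\in\Pol_2$. Taking $f(z)=(z-1)(z-a)$ and letting $a\downarrow1$, we see that for this weight the constant in \eqref{decay} must depend on the zeros of $f$.
\end{itemize}

\end{document}
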